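\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cC{\mathcal C}
\newcommand\cJ{\mathcal J}
\newcommand\Ver{\mathrm{Ver}}
\newcommand\SL{\mathrm{SL}}
\newcommand\one{\mathbf 1}
\newcommand\kk{\Bbbk}
\newcommand\ot{\otimes}
\newcommand\id{\operatorname{id}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\uHom{\underline{\operatorname{Hom}}}
\newcommand\End{\operatorname{End}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Ann{\operatorname{Ann}}
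\newcommand\len{\operatorname{len}}
\newcommand\FPdim{\operatorname{FPdim}}
\newcommand\modf{\operatorname{mod}}

\title{Maximal nilpotence from polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Coulembier, Flake, Newton and Ostrik
that the higher Verlinde categories are maximally nilpotent. It rests on a
Nullstellensatz for commutative algebras in finite symmetric tensor categories,
which we derive from the classical one for rings with a polynomial identity.
All primes, and both conditions in the definition of maximal nilpotence, are
treated at once. No symmetric power is computed.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric tensor category is \emph{maximally nilpotent} if, roughly speaking,
its commutative algebras differ from ordinary ones only by nilpotents.
Coulembier isolated this property in \cite{Co23} and conjectured it for the
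higher Verlinde categories $\Ver_{p^r}$ of \cite{BEO,Co21}. The case $p=2$ was
settled in \cite{CEO}, and the general case recently by Coulembier, Flake,
Newton and Ostrik \cite{CFNO}. We give a different proof of their theorem.

\begin{introtheorem}[Corollary~\ref{cor:Ver}]\label{thm:A}
For every prime $p$ and every $1\le r\le\infty$, the category $\Ver_{p^r}$ is
maximally nilpotent.
\end{introtheorem}

The proof in \cite{CFNO} starts from the case $p=2$ and a reduction to simple
objects, both taken from \cite{CEO}. It then determines the top symmetric power
of every simple object by induction on $r$. This requires transfer functors
from representations of general linear groups, a theorem on good filtrations,
an extension of the defining functor of $\Ver_{p^r}$ beyond tilting modules, and
modular Hermite reciprocity.

We use none of these. All we need to know about $\Ver_{p^r}$, for $r<\infty$, is
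that it is finite and incompressible, which was established when it was
constructed in \cite{BEO}. Theorem~\ref{thm:A} is thus a consequence of the
following general statement.

\begin{introtheorem}[Theorem~\ref{thm:MN}]\label{thm:B}
A finite incompressible symmetric tensor category is maximally nilpotent.
\end{introtheorem}

The converse was proved in \cite{CEO}. Theorem~\ref{thm:B} itself appears in
\cite{CFNO}, but there it is deduced from Theorem~\ref{thm:A} and the
classification of finite incompressible categories in \cite{CF}. We prove it
directly.

Incompressibility rules out non-trivial finite commutative algebras whose
modules are rigid. The problem is to produce such an algebra from an infinite
symmetric algebra. Our tool is the fact that $\kk S_n$ cannot act faithfully on
$X^{\ot n}$ for large $n$, and we use the resulting relation in two ways.
First, it gives a polynomial identity for the endomorphism rings of free
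modules. The Nullstellensatz of Amitsur and Procesi then supplies simple modules
of finite length. Second, it replaces the determinant in Cramer's rule. This
lets us pass from a simple module to a simple algebra, and shows that the
modules over that algebra are rigid. The argument occupies
Section~\ref{sec:null}, and the two theorems follow in Section~\ref{sec:MN}.

Several of the ideas have precedents. Comparing $n!$ with exponential growth is
the starting point of Deligne's theorem \cite{De02}, and Regev \cite{Re} used
the same comparison to produce polynomial identities. The link between
incompressibility and commutative algebras comes from \cite{CEO}. The closest
work to ours is that of Coulembier, Stroi\'nski and Zorman \cite{CSZ}. They
study ideals of a finite algebra through morphisms between its projective
modules, as we do in Lemma~\ref{lem:E}(a), and Proposition~\ref{prop:rigid} is
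the commutative case of their theorem that simple algebras are exact. Nakayama's
lemma was obtained in \cite{Co23} under hypotheses that include maximal
nilpotence. We prove the versions we need from scratch.

\subsection*{Use of AI} The proofs and the text of this paper were produced by
an AI model.

\section{Background}

We work over an algebraically closed field $\kk$ of characteristic $p>0$.

\subsection{Tensor categories}

Our terminology follows \cite{EGNO}, except that tensor categories and tensor
functors are always symmetric. A tensor category is \emph{incompressible} if
every tensor functor from it to another tensor category is an equivalence onto
a tensor subcategory. We will only use that such functors are fully faithful.

Throughout, $\cC$ is a finite tensor category and $P\in\cC$ is a projective
generator. An object of $\Ind\cC$ is called \emph{finite} if it lies in $\cC$.
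We use the following standard facts, see \cite[Chapters~1 and~4]{EGNO}.
\begin{itemize}
\item The functor $\Hom(P,-)$ identifies $\Ind\cC$ with the category of right
$\End(P)$-modules. The finite objects correspond to the finite-dimensional
modules.
\item For $0\ne X\in\cC$, the functor $X\ot-$ on $\Ind\cC$ is exact and
faithful. The object $P\ot X$ is projective, hence a summand of some
$P^{\oplus m}$.
\item Lengths of tensor powers satisfy $\len(X^{\ot n})\le\FPdim(X)^n$.
\end{itemize}

\subsection{Algebras and modules}\label{sec:alg}

An \emph{algebra} $A$ in $\Ind\cC$ is always commutative, associative and
unital. It is \emph{finitely generated} if it is a quotient of
$\Sym X=\bigoplus_d\Sym^dX$ for some $X\in\cC$. It is \emph{simple} if it has
exactly two ideals. For a subobject $U\subset A$ and an $A$-module $M$, we write
$MU$ for the image of $M\ot U\to M$. This defines, in particular, products and
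powers of subobjects of $A$.

If $M$ is finite, its annihilator $\Ann M$ is the kernel of the morphism
$A\to M^*\ot M$ given by the action. It is the largest subobject $U\subset A$
with $MU=0$. It is an ideal, and $A/\Ann M$ is finite.

The $A$-modules form an abelian category with a right exact symmetric tensor
product $\ot_A$. Tensor powers and duals of modules, and of their morphisms,
refer to $\ot_A$. By a \emph{free} module we mean one of the form
$X_A:=X\ot A$ with $X\in\cC$. The functor $X\mapsto X_A$ is exact and symmetric
monoidal, so free modules have duals and are flat. Since
$\Hom_A(X_A,-)\cong\Hom(X,-)$, the module $X_A$ is projective whenever $X$ is,
and $P_A$ is a compact projective generator. By Morita theory, we obtain an
equivalence
\begin{equation}\label{eq:Morita}
\Hom(P,-)\colon\ \{A\text{-modules}\}\xrightarrow{\ \sim\ }
\{\text{right }\End_A(P_A)\text{-modules}\}.
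\end{equation}

A morphism $g\colon Y\to Z$ of free modules corresponds by duality to
\[
\hat g:=\operatorname{ev}\circ(g\ot_A\id_{Z^*})\colon\ Y\ot_AZ^*\to A .
\]
The image of $\hat g$ is an ideal $c(g)$, which one should think of as generated
by the matrix entries of $g$. For any module $N$, the morphism $\id_N\ot_Ag$
corresponds in the same way to $\id_N\ot_A\hat g$, whose image is $Nc(g)$. Hence
\begin{equation}\label{eq:content}
\id_N\ot_Ag=0\quad\Longleftrightarrow\quad Nc(g)=0 .
\end{equation}

\subsection{Higher Verlinde categories}

The category $\Ver_{p^r}$ is the abelian envelope of the category of tilting
modules of $\SL_2$ modulo the tensor ideal generated by the $r$-th Steinberg
module \cite{BEO,Co21}. This description will play no role. We need only the
following.

\begin{theorem}[{\cite[Theorems~1.3 and~4.71]{BEO}}]\label{thm:BEO}
For $1\le r<\infty$, the tensor category $\Ver_{p^r}$ is finite and
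incompressible, and it is a tensor subcategory of $\Ver_{p^{r+1}}$.
\end{theorem}

By definition, $\Ver_{p^\infty}$ is the union of this chain.

\subsection{Polynomial identities}

An ordinary associative unital $\kk$-algebra $E$ is a \emph{PI algebra} if there
are $n\ge1$ and scalars $(x_\sigma)_{\sigma\in S_n}$, not all zero, such that
$\sum_\sigma x_\sigma f_{\sigma(1)}\cdots f_{\sigma(n)}=0$ for all
$f_1,\dots,f_n\in E$. Hilbert's Nullstellensatz extends to such algebras.

\begin{theorem}[{Amitsur--Procesi \cite{AP}, see also
\cite[Section~13.10]{MR}}]\label{thm:AP}
In a finitely generated PI algebra over a field, every prime ideal is an
intersection of annihilators of finite-dimensional simple right modules.
\end{theorem}

\begin{corollary}\label{cor:AP}
Let $E$ be a finitely generated PI algebra, and let $V\subset E$ be a
finite-dimensional subspace with $V^d\ne0$ for all $d\ge1$. Then $V$ has
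non-zero action on some finite-dimensional simple right $E$-module.
\end{corollary}

\begin{proof}
Each $V^d$ is finite-dimensional. So Zorn's lemma gives a two-sided ideal
$\mathfrak p$ that is maximal among those containing no $V^d$. Any two strictly
larger ideals contain powers of $V$, and hence so does their product. Thus
$\mathfrak p$ is prime. As $V\not\subset\mathfrak p$, the claim follows from
Theorem~\ref{thm:AP}.
\end{proof}

\section{A Nullstellensatz for finite tensor categories}\label{sec:null}

\subsection{Cramer's rule}

Symmetric groups act on tensor powers through the braiding, with $\sigma$ moving
the factor in position $i$ to position $\sigma(i)$. For
$x=\sum_\sigma x_\sigma\sigma\in\kk S_{n+1}$, let $x'$ be the sum of the terms
with $\sigma(1)=1$. We regard $x'$ as an element of $\kk S_n$, acting on the
last $n$ positions.

\begin{lemma}\label{lem:relation}
(a) For every $X\in\cC$ there are $m\ge1$ and a non-zero $x\in\kk S_m$ that acts
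as zero on $X^{\ot m}$.

(b) For every morphism $\varphi$ of free modules over a non-zero algebra $A$,
there are $n\ge0$ and $x\in\kk S_{n+1}$ with
\[
x\circ\varphi^{\ot(n+1)}=0\qquad\text{and}\qquad x'\circ\varphi^{\ot n}\ne0 .
\]
\end{lemma}

\begin{proof}
(a) For large $m$, we have
$\dim\End(X^{\ot m})\le\len(X^{\ot m})^2\le\FPdim(X)^{2m}<m!$.

(b) Let the target of $\varphi$ be $X_A$. By (a), we have
$x\circ\varphi^{\ot m}=0$ for some $m$ and some non-zero $x\in\kk S_m$. Take $m$
minimal. Since $\varphi^{\ot0}=\id_A\ne0$, we can write $m=n+1$ with $n\ge0$.
After multiplying $x$ on the left by a permutation, we may assume that the
identity occurs in $x$ with non-zero coefficient. Then $x'\ne0$, so
$x'\circ\varphi^{\ot n}\ne0$ by minimality.
\end{proof}

For a linear map $\varphi$ of rank $n$ between vector spaces, one can take $x$
to be the antisymmetrizer. Then $x'\circ\varphi^{\ot n}$ is made up of the
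$n\times n$ minors of $\varphi$, and the next lemma is the Laplace expansion of
a determinant.

\begin{lemma}\label{lem:Laplace}
Let $\varphi\colon Q'\to Q$ be a morphism of $A$-modules, let $x\in\kk S_{n+1}$,
and set $g:=x'\circ\varphi^{\ot n}$. There is a morphism
$h\colon Q\ot_AQ'^{\ot n}\to Q'\ot_AQ^{\ot n}$ such that
\begin{equation}\label{eq:Laplace}
x\circ(\id_Q\ot_A\varphi^{\ot n})=\id_Q\ot_Ag-(\varphi\ot_A\id)\circ h .
\end{equation}
\end{lemma}

\begin{proof}
The terms of $x$ with $\sigma(1)=1$ contribute $\id_Q\ot_Ag$. Any other $\sigma$
moves one of the $n$ copies of $\varphi$ into the first position. By naturality
of the braiding, this copy can be applied after the permutation instead of
before it. So $\sigma\circ(\id_Q\ot_A\varphi^{\ot n})$ has the form
$(\varphi\ot_A\id)\circ h_\sigma$. Put
$h:=-\sum_{\sigma(1)\ne1}x_\sigma h_\sigma$.
\end{proof}

The first application is the usual determinant trick.

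\begin{proposition}[Nakayama's lemma]\label{prop:Nakayama}
Let $A$ be an algebra, $I$ an ideal, and $M$ a finite $A$-module with $MI=M$.
Then $I+\Ann M=A$.
\end{proposition}

\begin{proof}
Choose a projective $X\in\cC$ and an epimorphism $\pi\colon Q\to M$ from
$Q:=X_A$. The module $Q$ is projective and $\pi(QI)=M$. So there is an
$f\in\End_A(Q)$ with image in $QI$ such that $\pi f=\pi$. Put
$\varphi:=\id_Q-f$, so that $\pi\varphi=0$.

Apply Lemma~\ref{lem:relation}(b) to $\id_X$, over the algebra $\one$. We obtain
$x\in\kk S_{n+1}$ that is zero on $X^{\ot(n+1)}$, while $x'$ is non-zero on
$X^{\ot n}$. With $g:=x'\circ\varphi^{\ot n}$, equation \eqref{eq:Laplace}
becomes
\[
\id_Q\ot_Ag=(\varphi\ot_A\id)\circ h .
\]
Composing with $\pi\ot_A\id$ gives $\pi\ot_Ag=0$. As $\pi$ is an epimorphism, it
follows that $\id_M\ot_Ag=0$. Thus $c(g)\subset\Ann M$ by \eqref{eq:content}.

Now extend scalars to $\bar A:=A/(I+\Ann M)$. By \eqref{eq:content}, this sends
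$g$ to zero. It also sends $\varphi$ to the identity, and hence $g$ to the
endomorphism $x'\ot\id_{\bar A}$ of $X^{\ot n}\ot\bar A$. Since $x'$ is non-zero
on $X^{\ot n}$, we conclude that $\bar A=0$.
\end{proof}

The second application is the commutative case of the main result of \cite{CSZ}.

\begin{proposition}\label{prop:rigid}
Let $B$ be a finite simple algebra. Then the category $\modf_B$ of finite
$B$-modules is a tensor category.
\end{proposition}

\begin{proof}
The category is abelian and symmetric monoidal, its objects have finite length,
and its morphism spaces are finite-dimensional. The unit $B$ is simple, so
$\End_B(B)=\kk$. It remains to show that every $M\in\modf_B$ has a dual. Write
$M$ as the cokernel of a morphism $\varphi\colon Q'\to Q$ of free modules.

We first show that $M$ is flat. Let $\cJ$ be the class of morphisms
$g\colon Y\to Z$ of free modules for which there is an
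$h\colon Q\ot_BY\to Q'\ot_BZ$ with
\[
\varphi\ot_Bg=(\varphi\ot_B\id_Z)\circ h\circ(\varphi\ot_B\id_Y).
\]
This class is closed under composing, on either side, with morphisms of free
modules. It is also closed under $g\mapsto g\ot_B\id_W$ for free $W$.

Choose $x$ for $\varphi$ as in Lemma~\ref{lem:relation}(b), so that
$g:=x'\circ\varphi^{\ot n}\ne0$. Precomposing \eqref{eq:Laplace} with
$\varphi\ot_B\id$ turns the left-hand side into $x\circ\varphi^{\ot(n+1)}=0$,
and shows that $g\in\cJ$. Hence $\hat g\in\cJ$. The morphism $\hat g$ is
non-zero and its target $B$ is simple, so it is an epimorphism. Then
$\hat g\ot_B\id_{P_B}\in\cJ$ is an epimorphism onto the projective module $P_B$.
Composing it with a section gives $\id_{P_B}\in\cJ$.

This says that $\psi:=\varphi\ot_B\id_{P_B}$ satisfies $\psi=\psi h\psi$ for
some $h$. So $\psi h$ is an idempotent with the same image as $\psi$. The
cokernel $M\ot_BP_B$ of $\psi$ is therefore a summand of the free module
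$Q\ot_BP_B$, and is flat. In other words, the functor $P\ot(M\ot_B-)$ is exact.
As $P\ot-$ is exact and faithful, $M$ is flat.

Finally, for $N\in\modf_B$, the internal Hom $\uHom(M,N)$ exists in $\modf_B$
and is the kernel of
\[
\varphi^*\ot_B\id_N\colon\ Q^*\ot_BN\to Q'^*\ot_BN .
\]
By the above, $N$ is flat as well. So the canonical morphism
$\uHom(M,B)\ot_BN\to\uHom(M,N)$ is an isomorphism. This is the usual criterion
for $M$ to have a dual \cite[Proposition~2.3]{De90}.
\end{proof}

\subsection{Finite simple quotients}

For an algebra $A$ with multiplication $\mu$, consider the ordinary
$\kk$-algebra
\[
E:=\End_A(P_A)\cong\Hom(P,P\ot A),\qquad
f\cdot f'=(\id_P\ot\mu)\circ(f\ot\id_A)\circ f'.
\]
A finite subobject $U\subset A$ gives a finite-dimensional subspace
$E(U):=\Hom(P,P\ot U)$ of $E$, which is zero only if $U=0$.

\begin{lemma}\label{lem:E}
(a) For finite subobjects $U,U'\subset A$, we have $E(U)E(U')=E(UU')$.

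(b) If $A$ is finitely generated, then so is $E$.

(c) $E$ is a PI algebra.
\end{lemma}

\begin{proof}
(a) The inclusion $\subset$ is clear. Conversely, any $e\in E(UU')$ lifts to
$\tilde e\colon P\to P\ot U\ot U'$, since $P$ is projective. As $P\ot U$ is a
summand of some $P^{\oplus m}$, we can write $\id_{P\ot U}=\sum_ia_ib_i$ with
$a_i\colon P\to P\ot U$ and $b_i\colon P\ot U\to P$. Then
\[
e=\sum_ia_i\cdot\bigl((b_i\ot\id_{U'})\circ\tilde e\bigr)\ \in\ E(U)E(U').
\]

(b) Choose a finite $U\subset A$ that contains the unit and generates $A$. Then
$A$ is the increasing union of the $U^d$. By (a), $E$ is the union of the
subspaces $E(U^d)=E(U)^d$.

(c) Put $R:=P\ot P^*$. By duality, elements $f\in E$ correspond bijectively to
module morphisms $[f]\colon A\to R_A$. Contracting adjacent factors $P^*\ot P$
defines a morphism $\kappa\colon R_A^{\ot m}\to R_A$ with
$\kappa\circ([f_1]\ot_A\cdots\ot_A[f_m])=[f_1\cdots f_m]$. The braiding is
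natural, and it is trivial on tensor powers of the unit object $A$. So for
$\sigma\in S_m$ we have
\[
\kappa\circ\sigma\circ([f_1]\ot_A\cdots\ot_A[f_m])
=[f_{\sigma^{-1}(1)}\cdots f_{\sigma^{-1}(m)}].
\]
By Lemma~\ref{lem:relation}(a), some non-zero $\sum_\sigma x_\sigma\sigma$ acts
as zero on $R^{\ot m}$, and hence on $R_A^{\ot m}$. Therefore
$\sum_\sigma x_\sigma f_{\sigma^{-1}(1)}\cdots f_{\sigma^{-1}(m)}=0$ for all
$f_1,\dots,f_m\in E$.
\end{proof}

\begin{theorem}[Nullstellensatz]\label{thm:null}
Let $A$ be a finitely generated algebra in $\Ind\cC$, and let $U\subset A$ be a
finite subobject with $U^d\ne0$ for all $d\ge1$. Then $A$ has a finite simple
quotient algebra in which the image of $U$ is non-zero.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:E}, $E$ is a finitely generated PI algebra and
$E(U)^d=E(U^d)\ne0$ for all $d\ge1$. By Corollary~\ref{cor:AP}, $E(U)$ has
non-zero action on some finite-dimensional simple right $E$-module. By
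\eqref{eq:Morita}, this module is $\Hom(P,M)$ for a finite simple $A$-module
$M$. An element $f\in E(U)$ sends $u\in\Hom(P,M)$ to the composite
\[
P\xrightarrow{\ f\ }P\ot U\xrightarrow{\ u\ot\id\ }M\ot U\longrightarrow M ,
\]
so $MU\ne0$. As $M$ is simple, the ideal $I:=AU$ satisfies $MI=M$.
Proposition~\ref{prop:Nakayama} gives $I+\Ann M=A$.

The algebra $A/\Ann M$ is finite and non-zero, so it has a finite simple
quotient $B$. The ideal $I$ maps onto $B$. Hence the image of $U$ in $B$ is
non-zero.
\end{proof}

\section{Maximal nilpotence and its consequences}\label{sec:MN}

Following \cite{Co23}, a tensor category is \emph{maximally nilpotent} if it has
these two properties.
\begin{itemize}
\item[\textbf{(MN1)}] If $L$ is simple and $L\not\cong\one$, then $\Sym^dL=0$
for some $d\ge1$.
\item[\textbf{(MN2)}] If a monomorphism $\one\to X$ does not split, then its
$d$-th power $\one\to\Sym^dX$ vanishes for some $d\ge1$.
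\end{itemize}

\begin{theorem}\label{thm:MN}
Let $\cC$ be a finite incompressible tensor category. Let $U\subset X$ be
objects of $\cC$ such that every morphism $X\to\one$ vanishes on $U$. Then
$U^{\ot d}\to\Sym^dX$ is zero for some $d\ge1$. In particular, $\cC$ is
maximally nilpotent.
\end{theorem}

\begin{proof}
Suppose not. Then $U^d\ne0$ in the algebra $\Sym X$ for all $d\ge1$. By
Theorem~\ref{thm:null}, there are a finite simple algebra $B$ and a morphism
$X\to B$ that is non-zero on $U$. By Proposition~\ref{prop:rigid},
$Y\mapsto Y_B$ is a tensor functor $\cC\to\modf_B$ between tensor categories.
It is fully faithful because $\cC$ is incompressible. So the map
\[
\Hom(X,\one)\longrightarrow\Hom_B(X_B,B)\cong\Hom(X,B),
\]
which is composition with the unit $\one\to B$, is bijective. Hence our morphism
$X\to B$ factors through $\one$ and vanishes on $U$, a contradiction.

For (MN1), take $U=X=L$ and note that $\Hom(L,\one)=0$. For (MN2), let $U$ be
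the image of $\one\to X$. A morphism $X\to\one$ that is non-zero on $U$ would,
after rescaling, split $\one\to X$.
\end{proof}

\begin{corollary}\label{cor:Ver}
For every prime $p$ and every $1\le r\le\infty$, the category $\Ver_{p^r}$ is
maximally nilpotent.
\end{corollary}

\begin{proof}
For $r<\infty$, combine Theorems~\ref{thm:BEO} and~\ref{thm:MN}. A simple object
or a non-split monomorphism in $\Ver_{p^\infty}$ lies in some tensor subcategory
$\Ver_{p^r}$ with $r<\infty$. It is still simple or non-split there, and the
inclusion preserves symmetric powers. This gives the case $r=\infty$.
\end{proof}

\begin{remark}
Together with \cite[Theorem~7.2.3(2)]{CEO}, Theorem~\ref{thm:MN} shows that
incompressibility and maximal nilpotence are equivalent for finite tensor
categories, without appeal to the classification in \cite{CF}. On the other
hand, our argument does not determine the degree in which the symmetric powers
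of a simple object of $\Ver_{p^r}$ first vanish. For those degrees we refer to
\cite{CFNO}.
\end{remark}

\end{document}
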